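\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bP}{\overline{\Phi}}

\begin{document}

\title{Conditional Chi-Squared Testing of Moment Inequalities with a Conservative Variance Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cox and Shi show that their refined conditional chi-squared test controls size in a normal model with known variance. We study the same test when only an upper bound on the variance matrix is known. The true variance may be singular. If the inequalities bind, the test remains valid for every such bound if and only if the level is at most $\alpha^*=0.2151\ldots$. For arbitrary slackness, the rejection probability is at most $(1+o(1))\alpha$ as $\alpha\to0$, uniformly over the dimension, the inequalities, the variance, and the bound. At a fixed level, the probability of rejecting with many active inequalities is at most $\alpha+o(1)$. The test continues to ignore very slack inequalities.
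\end{abstract}

\section{Introduction}

The conditional chi-squared (CC) test of Cox and Shi (2023, CS hereafter) and its refinement (RCC) are convenient tools for moment inequality models, since they need neither simulation nor a tuning parameter. Their finite sample justification is Theorem 1 of CS, which builds on a result of Al Mohamad, van Zwet, Cator, and Goeman (2020) for cones. That theorem requires the matrix that weights the moments to be their true variance. The extension to estimated coefficients in Cox, Shi, and Shimizu (2025) likewise uses a consistent variance estimator.

In many problems one only has a matrix that exceeds the variance in the positive semidefinite order. The sample variance has this property, in the limit, when observations are independent with heterogeneous means. So do the standard estimators in design-based inference (Abadie, Athey, Imbens, and Wooldridge, 2020), and estimators that are regularized by adding a diagonal matrix (Andrews and Barwick, 2012).

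For some tests this is harmless. Anderson's (1955) inequality covers symmetric convex acceptance regions, and Fogarty (2026) gives a Gaussian comparison that supports conservative one-sided inference at levels up to $1/2$. The CC and RCC tests are different. Their acceptance regions are not convex, and inflating the variance can lower the critical value by reducing the number of active inequalities. We show that they can in fact over-reject at levels below $1/2$.

We extend Theorem 1 of CS to an arbitrary upper bound on the variance, without changing the test. When the inequalities bind, we find the exact range of levels at which the test is valid. When the slackness is arbitrary, we prove two dimension-free bounds that are asymptotically sharp, one for small levels and one for many active inequalities. We do not prove the exact bound $\alpha$ at a fixed level for arbitrary slackness; see Remark (3) below.

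CS condition on the set of active inequalities. This works because the projection of the moments on a face is independent of the residual, which is false under a conservative weighting. We use Gaussian integration by parts instead. Its ingredients have classical sources: the divergence-free Newton tensors of Reilly (1973), the link between degrees of freedom and the derivative of a projection (Meyer and Woodroofe, 2000), and Gaussian Steiner formulas (McCoy and Tropp, 2014).

Section 2 states the results, Section 3 concludes, and the appendix proves the main theorem.

\section{Inference with a Conservative Variance Matrix}

Fix a parameter value and suppress it from the notation. Let $\overline m_n$ be the $d_m$-vector of sample moments and let $\mu=\E\overline m_n$. The null hypothesis is $A\mu\le b$, where $A$ is a $d_A\times d_m$ matrix with rows $a_j'$. Throughout, $\alpha\in(0,1/2)$, $\Phi$ is the standard normal cdf, and $\bP=1-\Phi$.

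\subsection{Test Construction}

We recall the tests of CS, computed with a positive definite matrix $\Omega$. Let $\hat\mu$ attain
\[
T_n=\min_{m:\,Am\le b}n(\overline m_n-m)'\Omega^{-1}(\overline m_n-m),
\]
and let $\hat r$ be the rank of the active rows, those with $a_j'\hat\mu=b_j$. The CC test rejects if $T_n>\chi^2_{\hat r,1-\alpha}$.

When $\hat r=1$, let $a_i$ be a nonzero active row, write $\|a\|_\Omega=(a'\Omega a)^{1/2}$, and set
\[
\hat\tau=\min_j\frac{\sqrt n\,\|a_i\|_\Omega(b_j-a_j'\hat\mu)}{\|a_i\|_\Omega\|a_j\|_\Omega-a_i'\Omega a_j},
\]
where a ratio with zero denominator is $+\infty$. The RCC test $\phi_n^{\rm RCC}$ replaces $\alpha$ by $2\alpha\Phi(\hat\tau)$ when $\hat r=1$ and is otherwise the CC test. It rejects whenever the CC test does, so the upper bounds below apply to both. Let $\phi^{\rm RCC}_{n,J}$ be the RCC test that uses only the inequalities in $J$.

\subsection{Finite Sample Properties}

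Let $x^*=1.536\ldots$ be the unique positive solution of $\Pr(\chi^2_1>x)=e^{-x}$, and let
\[
\alpha^*=e^{-x^*}=0.2151\ldots.
\]

\begin{theorem}\label{thm}
Suppose $A\mu\le b$ and $\sqrt n(\overline m_n-\mu)\sim N(0,\Sigma)$, where $\Sigma$ may be singular. Let $\Omega$ be nonrandom with $\Sigma\preceq\Omega$. Then the following hold.
\begin{enumerate}
\item[(a)] $\E\phi_n^{\rm RCC}\le(1+\varepsilon(\alpha))\alpha$, where $\varepsilon(\alpha)$ depends only on $\alpha$ and tends to zero as $\alpha\to0$.
\item[(b)] If $A\mu=b$ and $\alpha\le\alpha^*$, then $\E\phi_n^{\rm RCC}\le\alpha$. For every $\alpha>\alpha^*$ this bound fails in some model, even for the CC test with $A=I$.
\item[(c)] Fix $d_A$ and $J$. Along any sequence of such models in which $a_j\ne0$ and $\sqrt n(b_j-a_j'\mu)/\|a_j\|_\Omega\to\infty$ for all $j\notin J$, we have $\Pr(\phi_n^{\rm RCC}\ne\phi^{\rm RCC}_{n,J})\to0$.
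\item[(d)] $\Pr(\phi_n^{\rm RCC}=1,\ \hat r\ge k)\le\alpha+\varepsilon_k(\alpha)$, where $\varepsilon_k(\alpha)$ depends only on $(k,\alpha)$ and tends to zero as $k\to\infty$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.} (1) Theorem 1 of CS is about the case $\Omega=\Sigma$. In that case the rejection probability equals $\alpha$ when $A\mu=b$ and $A\ne0$. Hence, for $\alpha\le\alpha^*$, the largest rejection probability over all $\Sigma\preceq\Omega$ at such a point is exactly $\alpha$. For the same reason, the leading terms in (a) and (d) cannot be improved.

(2) The constant $\alpha^*$ is the threshold of Sz\'ekely and Bakirov (2003) for Gaussian quadratic forms. In both problems it is the tail probability at which the laws of $\chi^2_1$ and $\chi^2_2/2$ cross.

(3) The natural complete statement is that $\E\phi_n^{\rm RCC}\le\alpha$ on the whole null whenever $\alpha\le\alpha^*$. We conjecture this but have not proved it. Part (b) shows that the range of levels could not be larger. We do not evaluate $\varepsilon(\alpha)$, so part (a) gives no numerical guarantee at the $5\%$ level for mildly slack inequalities.

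(4) The subvector tests of CS are the CC and RCC tests for the inequalities obtained by eliminating the nuisance parameter. Theorem \ref{thm} therefore applies to them, conditionally on the instruments. \qed

\subsection{A Simple Example}

The following example proves the second claim of part (b).

\begin{example}\label{ex}
Let $A=I_d$, $b=\mu=0$, $\Sigma=I_d$, and $\Omega=I_d+c\mathbf 1\mathbf 1'$, where $1+c=(2\log d)/x$ for a fixed $x>0$ and $d$ is large. The bound allows for a common shock that is in fact absent.

Let $X_{(1)}>X_{(2)}$ be the two largest coordinates of $\sqrt n\,\overline m_n$. The Kuhn--Tucker conditions show that $\hat r=1$ and $T_n=X_{(1)}^2/(1+c)$ whenever
\[
X_{(1)}>0\quad\text{and}\quad X_{(1)}-X_{(2)}>X_{(1)}/(1+c).
\]
As $d\to\infty$, $X_{(1)}/\sqrt{2\log d}\to_p1$, and $\sqrt{2\log d}\,(X_{(1)}-X_{(2)})$ converges in law to a standard exponential variable. So the displayed event has limiting probability $e^{-x}$, and $T_n\to_p x$ on it.

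If $\alpha>\alpha^*$, then $\chi^2_{1,1-\alpha}<\log(1/\alpha)$; see the proof of Lemma \ref{lem:tail}. For $x$ strictly between these two numbers, the CC test rejects with limiting probability at least $e^{-x}>\alpha$.
\end{example}

\subsection{Asymptotics}

Consider the standard model $A=I$, $b=0$, with $d_m$ fixed, and let the test use an estimator $\widehat\Omega_n$.

\begin{corollary}
Suppose that along a sequence of null distributions, for some positive definite diagonal matrices $D_n$,
\[
\sqrt nD_n(\overline m_n-\mu_n)\to_dN(0,\Sigma),\qquad D_n\widehat\Omega_nD_n\to_p\Omega,\qquad-\sqrt nD_n\mu_n\to h\in[0,\infty]^{d_m},
\]
where $0\prec\Sigma\preceq\Omega$. Then $\lim_n\E\phi_n^{\rm RCC}\le(1+\varepsilon(\alpha))\alpha$. If $\alpha\le\alpha^*$ and $h\in\{0,\infty\}^{d_m}$, the limit is at most $\alpha$.
\end{corollary}

\begin{proof}
The test is a function of the three normalized quantities. Consider the limit problem with observation $x$ and the inequalities that have $h_j<\infty$. For Lebesgue almost every $x$, all active multipliers are positive, and either none is active or the statistic differs from its critical value. At such an $x$, the decision is constant near $(x,\Omega,h)$: an inequality with diverging slackness is inactive, and its term in $\hat\tau$ diverges. Now apply the continuous mapping theorem and Theorem \ref{thm}.
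\end{proof}

The last case of the corollary is the one that arises in pointwise asymptotics.

\section{Conclusion}

We have analyzed the RCC test when the variance is replaced by an arbitrary upper bound. With binding inequalities, it is valid exactly for levels up to $0.2151\ldots$. Over the entire null, its worst-case rejection probability is asymptotically equal to the nominal level as that level shrinks, whatever the dimension. Exact validity at a fixed level with mildly slack inequalities remains open.

\appendix
\section{Proof of Theorem \ref{thm}}

The tests are unchanged by affine changes of coordinates, positive rescaling of an inequality, and deletion of zero rows. We may thus take $n=1$, $\mu=0$, $\Omega=I$, and $\|a_j\|=1$, so that $b\ge0$. Write $\overline m_n=X=B\xi$, where $B=\Sigma^{1/2}\preceq I$ and $\xi$ has the standard normal law $\gamma$. For the bounds in (a), (b), and (d) we may assume $\|B\|<1$, because the law of $c\xi$ converges to $\gamma$ in total variation as $c\uparrow1$.

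Let $C=\{x:Ax\le b\}$, let $P_C$ be the projection on $C$, and let $h(y)=\sup_{x\in C}y'x\ge0$. Put $Q=I-B^2$, $r=\hat r$, and
\[
y=X-P_CX,\quad T=t^2=\|y\|^2,\quad Y=h(y),\quad q=y'Qy,\quad N=By,\quad G=\|N\|^2=T-q.
\]
Then $\xi'N=T+Y$. Here $Y$ measures slackness and $q$ measures the excess variance. Let $H=\partial N/\partial\xi'$. On the set where a given collection of rows is active, $y$ is an affine function of $X$ whose linear part is the projection $P$ on the span of those rows. Hence, almost everywhere (a.e.),
\[
H=BPB,\qquad\rk H\le r.
\]
We repeatedly use the fact that two locally Lipschitz functions have the same derivative a.e.\ on the set where they agree.

\subsection{Auxiliary Lemmas}

We use four lemmas. The first concerns a family of tail probabilities. For $0\le G\le Z$ and $j\ge1$, let
\begin{gather*}
w(s)=\exp\{-(s-1)Z-(s-1)^2G/2\},\\
L_j=\int_0^1s^{j-1}w(s)\,ds,\qquad U_j=\int_1^\infty s^{j-1}w(s)\,ds,\qquad p_j(Z,G)=\frac{U_j}{L_j+U_j},
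\end{gather*}
with $p_j(0,0)=1$. Note that $p_j(Z,Z)=\Pr(\chi^2_j>Z)$ and $p_j(Z,0)=\Pr(\chi^2_{2j}>2Z)$.

\begin{lemma}\label{lem:tail}
\begin{enumerate}
\item[(a)] For $Z>0$, $p_j$ increases strictly to $1$ as $j$ increases. As a function of the pair $(Z-G,G)$, it is nonincreasing in each argument.
\item[(b)] $p_j(Z,G)\le\max\{p_j(Z,0),p_j(Z,Z)\}$.
\item[(c)] If $\alpha\le\alpha^*$ and $Z\ge\chi^2_{j,1-\alpha}$, then $p_j(Z,G)\le\alpha$.
\end{enumerate}
\end{lemma}

The second lemma concerns a modified problem that penalizes slackness above a level $z>0$. Let $\rho_z(v)=v+(v-z)_+^2/(2z)$. When $b=0$ we also allow $z=0$, with $\rho_0(v)=v$. Let $y_z$ attain
\[
Z_z(\xi)=z+2\max_{x}\{x'B\xi-\|x\|^2/2-\rho_z(h(x))\},
\]
and put
\begin{gather*}
v_z=h(y_z),\qquad\kappa_z=\rho_z'(v_z),\qquad\nu_z=(z-v_z)_+,\\
N_z=By_z,\qquad G_z=\|N_z\|^2,\qquad H_z=\partial N_z/\partial\xi'.
\end{gather*}
Thus $\kappa_z=1$ if $v_z\le z$, and $\kappa_z=v_z/z$ otherwise.

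\begin{lemma}\label{lem:trunc}
\begin{enumerate}
\item[(a)] $N_z=\nabla Z_z/2$ is $\|B\|^2$-Lipschitz, and $0\preceq H_z\preceq I$ a.e.
\item[(b)] $X-y_z\in\kappa_zC$ and $y_z'(X-y_z)=\kappa_zv_z$. Also, $Z_z=\|y_z\|^2+\kappa_z^2z=\xi'N_z+\nu_z$.
\item[(c)] On $\{Y\le z\}=\{v_z\le z\}$ we have $y_z=y$, $Z_z=T+z$, $\nu_z=z-Y$, and, a.e., $H_z=H$.
\item[(d)] Almost everywhere, $N_z=H_zx$ for some $x$ with $x'H_zx\le Z_z$. Equality can be required if $z=0$. Likewise, $N=Hx$ for some $x$ with $x'Hx\le T$.
\end{enumerate}
\end{lemma}

For fixed $z$, define scalars $P_j$ and matrices $M_j$, $j\ge0$, by
\begin{align*}
\mathcal P(s)&=\sum_jP_js^j=e^{(s-1)\nu_z}\det(I+(s-1)H_z),\\
\mathcal M(s)&=\sum_jM_js^j=e^{(s-1)\nu_z}\operatorname{adj}(I+(s-1)H_z).
\end{align*}
Given $\xi$, $(P_j)$ is the law of a sum of independent variables: one Poisson variable with mean $\nu_z$, and one Bernoulli variable for each eigenvalue $\lambda_i$ of $H_z$, with mean $\lambda_i$. In an eigenbasis of $H_z$, $M_j$ is diagonal. Its $i$th entry $P_j^{(i)}$ is the probability that the sum without the $i$th Bernoulli variable equals $j$. In particular, $M_j\succeq0$ and $\sum_jM_j=I$.

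Write $p_j=p_j(Z_z,G_z)$ and $u_j=N_z'M_{j-1}H_zN_z$. Since $\lambda_iP^{(i)}_{j-1}\le P_j$, we have $0\le u_j\le G_zP_j$. The map $\Lambda_z(\xi)=\xi-N_z(\xi)$ is a bi-Lipschitz bijection of $\R^{d_m}$. By a change of variables,
\[
g_z(\beta):=\gamma\big(\Lambda_z\{p_1>\beta\}\big)=\E\big[w(0)P_0\,1\{p_1>\beta\}\big],
\]
where $w$ is evaluated at $(Z_z,G_z)$.

The third lemma takes the place of conditioning on the active set.

\begin{lemma}\label{lem:key}
For each $z$ there is a random function $R(\beta)\ge0$ on $(0,1)$, nondecreasing and right-continuous, with $\E R(\beta)=\beta$ for all $\beta$. Almost surely,
\begin{enumerate}
\item[(a)] $R(\beta)=\beta w(0)P_0$ for $\beta<p_1$;
\item[(b)] $R(\beta)\ge\sum_{i<j}P_i$ for $\beta\ge p_j$;
\item[(c)] if $Z_z>0$, then $R$ jumps by at least $u_j/Z_z$ at $p_j$;
\item[(d)] if $z=0$, $\rk H\le j$, and $\beta\ge p_j$, then $R(\beta)=1$.
\end{enumerate}
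\end{lemma}

The last lemma accounts for the rejections that the refinement adds.

\begin{lemma}\label{lem:ref}
Let $\alpha\le\alpha^*$. Let $E$ be an event on which the RCC test rejects, the CC test does not, $Y\le z$, and $p_1(T+z,G)>\beta$. Then $\E[e^Y1_E]\le\alpha g_z(\beta)$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm}}

For $\alpha\le\alpha^*$, split the rejection event into
\[
E_1=\{\text{reject},\ p_1(T,G)\le\alpha\},\qquad E_2=\{\text{reject},\ p_1(T,G)>\alpha\}.
\]
By Lemma \ref{lem:tail}, a rejection by the CC test implies $p_1(T,G)\le p_r(T,G)\le\alpha$. Any other rejection has $r=1$. Therefore $p_r(T,G)\le\alpha$ on $E_1$, and the CC test does not reject on $E_2$.

\medskip\noindent\underline{Part (b).} Take $z=0$. Lemma \ref{lem:key}(d) gives $R(\alpha)=1$ on $E_1$. Lemmas \ref{lem:ref} and \ref{lem:key}(a) give
\[
\gamma(E_2)\le\alpha g_0(\alpha)=\E[R(\alpha)1\{p_1>\alpha\}].
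\]
Hence $\gamma(E_1)+\gamma(E_2)\le\E R(\alpha)=\alpha$. Example \ref{ex} proves the second claim.

\medskip\noindent\underline{Part (c).} The projection of $X$ on the polyhedron defined by $J$ has norm at most $\|\xi\|$. Let $\underline b=\min_{j\notin J}b_j\to\infty$. On $\{\|\xi\|<\underline b/2\}$, the two tests have the same statistic and active set, and the terms of $\hat\tau$ with $j\notin J$ exceed $\underline b/4$. The tests can then differ only if $r=1$ and $\alpha\Phi(\underline b/4)\le\bP(t)<\alpha$, where $t=a_i'X-b_i$ for some $i\in J$. This confines $t$ to a shrinking interval with left endpoint $\zeta=\bP^{-1}(\alpha)>0$. Each $a_i'X-b_i$ is normal, possibly degenerate, with nonpositive mean. So its law has density at most $1/\zeta$ on $[\zeta,\infty)$, and the claim follows.

\medskip\noindent\underline{Two facts for parts (a) and (d).} The function $t(\xi)$ is $1$-Lipschitz. If $M$ is its median, Gaussian concentration gives
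\begin{equation}\label{conc}
\Pr(|t-M|>x)\le2e^{-x^2/2}.
\end{equation}
Given $\xi$, let $S$ be a sum of independent Bernoulli variables whose means are the eigenvalues of $H$. Then $S\le r$. For $\sigma\in(0,1]$, the map $\xi\mapsto\xi_\sigma=\xi-(1-\sigma)N$ is a bi-Lipschitz bijection with Jacobian $\E[\sigma^S\mid\xi]$. Hence, for measurable $F\ge0$,
\begin{equation}\label{tilt}
\E[W_\sigma F(\xi_\sigma)]=\E F(\xi),\qquad W_\sigma=\sigma^S\exp\Big\{\tfrac{1-\sigma^2}2T+(1-\sigma)Y+\tfrac{(1-\sigma)^2}2q\Big\}.
\end{equation}

\medskip\noindent\underline{Part (d).} Take any sequence of models with $k\to\infty$, and let $E$ be the event in (d). On $E$ we have $T>\chi^2_{r,1-\alpha}\ge r\ge k$ for large $k$. By (\ref{conc}), $\gamma(E)\to0$ if $M$ stays bounded. Passing to subsequences, we may assume $M\to\infty$ and restrict $E$ to $|t-M|\le\sqrt M$.

With $\sigma=1-1/M$, we have $\log W_\sigma\ge Y/M-O(1)$ on $E$. By Markov's inequality we may also restrict $E$ to $Y\le z:=M^{3/2}$. Let $m$ be the largest integer with $T>\chi^2_{m,1-\alpha}$, and let $j=\lceil m+z+M^{7/8}\rceil$. By the central limit theorem, $(T+z-j)/\sqrt{2j}\to\bP^{-1}(\alpha)$ uniformly on $E$. Lemma \ref{lem:tail}(b) then gives $p_j(T+z,G)\le\alpha+o(1)$.

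Since $S\le m$ and $\nu_z\le z$, Chebyshev's inequality gives $\sum_{i<j}P_i\to1$ uniformly on $E$. By Lemma \ref{lem:key}(b), $\limsup\gamma(E)\le\beta$ for every $\beta>\alpha$.

\medskip\noindent\underline{Part (a).} Let $\alpha\to0$, $\zeta=\bP^{-1}(\alpha)$, $\ell=(\log\zeta)^2$, and $t_0=M+\zeta$. All $O$, $o$, and $\asymp$ statements are uniform over models, and $K$ denotes absolute constants.

\smallskip\noindent\emph{Step 1: Localization.} On the rejection event, let $m\ge r$ be the largest integer with $T>\chi^2_{m,1-2\alpha}$. For small $\alpha$ we have $T>m$. Put
\[
\hat s=\sqrt m/t,\qquad\delta=1-\hat s,\qquad\psi(\delta)=(1-\hat s^2)/2+\hat s^2\log\hat s.
\]
Then $\psi'(\delta)=-2\hat s\log\hat s\ge2\hat s\delta$ and $\delta^2/2\le\psi(\delta)\le\delta^2$.

Since $\Pr(\chi^2_{m+1}>T)\ge2\alpha$, concentration gives $t-\sqrt m\le2\zeta$, and so $1/\hat s\le K\zeta$. Chernoff's bound gives $2\alpha\le e^{-T\psi(\delta)}/\hat s$. In the other direction, by Stirling's formula the $\chi_m$ density at $t$ is of order $\hat se^{-T\psi(\delta)}$, and its logarithmic derivative on $[t,t+1]$ is at least $-K\zeta$. Thus $2\alpha>\Pr(\chi^2_m>T)\ge e^{-T\psi(\delta)}/(K\zeta^2)$. Together, these bounds give
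\begin{equation}\label{rate}
T\psi(\delta)=\log(1/\alpha)+O(\log\zeta)=\zeta^2/2+O(\log\zeta),\qquad t\delta\asymp\zeta.
\end{equation}

By (\ref{conc}) we may discard $\{|t-M|>2\zeta\}$ at a cost of $o(\alpha)$. Since $t>\zeta$, we then have $t\asymp t_0$. Let $\sigma=1-\lfloor\delta t_0\rfloor/t_0$. It takes $O(\zeta)$ values, $1-\sigma\asymp\zeta/t_0$, and $0\le\sigma-\hat s\le1/t_0$. The function $s\mapsto m\log s+(1-s^2)T/2$ has maximum $T\psi(\delta)$ at $\hat s$, and its second derivative is at least $-2T$ for $s\ge\hat s$. Hence
\[
\log W_\sigma\ge\log(1/\alpha)-K\log\zeta+(1-\sigma)(m-S+Y)+(1-\sigma)^2q/2.
\]
Apply Markov's inequality to (\ref{tilt}) for each value of $\sigma$, first with $F=1$ and then with $F=1\{|t-M|>\ell\}$. Outside an event of probability $o(\alpha)$, rejection then implies
\begin{equation}\label{loc}
m-S\le K\ell t_0/\zeta,\qquad Y\le K\ell t_0/\zeta,\qquad q\le K\ell t_0^2/\zeta^2,\qquad|t(\xi_\sigma)-M|\le\ell.
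\end{equation}
Let $\mathcal G$ be the set of $\xi$ at which the test rejects, $|t-M|\le2\zeta$, and the last three bounds in (\ref{loc}) hold. It suffices to show $\gamma(\mathcal G)\le(1+o(1))\alpha$, so assume $\mathcal G$ is nonempty.

We claim that $\delta$ is nearly constant on $\mathcal G$. Since $B\xi_\sigma=P_CX+\sigma y+(1-\sigma)Qy$, we have $|t(\xi_\sigma)-\sigma t|\le\sqrt q$. Thus $\sqrt m=M+O(\ell t_0/\zeta)$. Dividing by $t$ and using (\ref{rate}),
\[
f(\delta):=\delta+(M/\zeta)\sqrt{2\psi(\delta)}=1+O(\ell/\zeta).
\]
The function $f$ is increasing, and $\delta f'(\delta)\ge3/16$ wherever $f\ge1/2$. This is clear for $\delta\ge1/4$. For $\delta<1/4$ it follows from $\delta\psi'/(2\psi)\ge1-\delta$. So there is a nonrandom $\delta_0\in(0,1)$, with $\delta_0\asymp\zeta/t_0$, such that on $\mathcal G$
\begin{equation}\label{good}
\delta=\delta_0(1+O(\ell/\zeta)),\qquad T\asymp\zeta^2/\delta_0^2,\qquad Y=O(\ell/\delta_0),\qquad q=O(\ell/\delta_0^2).
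\end{equation}
In particular, $G/T\to1$.

\smallskip\noindent\emph{Step 2: Local behavior of $p_j$.} Let $\bar z=\ell^2/\delta_0$. Fix $\xi\in\mathcal G$, $z\in[0,\bar z]$, $G'\in[G,T]$, and $j\ge1$ with $|j-m|\le\bar z$. Evaluate $w$ at $(Z,G')$ with $Z=T+z$, and let $\omega_j=U_j/L_j$ be the odds of $p_j$. Let $s_-$ and $s_+$ be the means of the densities proportional to $s^{j-1}w(s)$ on $(0,1)$ and on $(1,\infty)$. Then
\[
\omega_j/\omega_{j+1}=s_-/s_+,\qquad\partial_Z\log\omega_j=-(s_+-s_-).
\]
Also, $|\partial_{G'}\log\omega_j|$ is at most the larger of the two means of $(s-1)^2$.

The mode $s_0\ge0$ of $s^{j-1}w(s)$ solves $(Z-G')s_0+G's_0^2=j-1$. By (\ref{good}), $(Z-G')\hat s+G'\hat s^2=m+O(\bar z)$. Therefore
\[
|s_0-\hat s|(s_0+\hat s)=O(\bar z/G')=O(\delta_0\ell^2/\zeta^2).
\]
Either $\hat s\ge1/2$ or $\delta_0\asymp1$, and in both cases $s_0=1-\delta_0(1+O(\ell/\zeta))$.

If a density on an interval has logarithmic second derivative at most $-G'$, integration by parts shows that its mean squared distance from its mode is at most $1/G'$. Here $1/G'=O(\delta_0^2/\zeta^2)$, and the two modes are $s_0$ and $1$. It follows that
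\begin{equation}\label{local}
\begin{gathered}
\omega_j/\omega_{j+1}=1-\delta_0(1+O(\ell/\zeta)),\qquad\partial_Z\log\omega_j=-\delta_0(1+O(\ell/\zeta)),\\
|\partial_{G'}\log\omega_j|\le K\delta_0^2.
\end{gathered}
\end{equation}

For $\xi\in\mathcal G\cap E_1$, let $j_1\ge r$ be the largest $j$ with $p_j(T,G)\le\alpha$. We know that $p_{m+1}(T,T)\ge2\alpha$. So (\ref{local}) gives $\omega_{m+1}\ge\alpha e^{-K\ell}$ at $(T,G)$, and then $j_1\le m+K\ell/\delta_0$. Call an integer $i\in[1,r]$ \emph{regular} if $m-i$ satisfies the bound for $m-S$ in (\ref{loc}). If $i$ is regular, then
\[
0\le j_1-i\le K\ell/\delta_0,\qquad|j_1-m|\le K\ell/\delta_0.
\]

Let $k=\lceil\zeta^{-1/2}/\delta_0\rceil$, so that $(k-1)\delta_0\to0$ and $\ell^3/\zeta=o(k\delta_0)$. Combine (\ref{local}) with $p_{j_1}(T,G)\le\alpha<p_{j_1+1}(T,G)$. There is a nonrandom $\eta=o(1)$ such that, whenever a regular $i$ exists,
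\begin{equation}\label{window}
p_j(T+z,G)\in I_z:=(0,1)\cap\alpha e^{-\delta_0z}\big[1-\delta_0-\eta k\delta_0,\ 1+(k-1)\delta_0+\eta k\delta_0\big]
\end{equation}
for $j_1\le j<j_1+k$ and $0\le z\le\bar z$. The intervals $I_z$ are nonrandom, and $\int_0^{\bar z}|I_z|\,dz\le(1+2\eta)k\alpha$.

\smallskip\noindent\emph{Step 3: Integration over $z$.} By Lemma \ref{lem:key}, the mean of the random measure $dR$ is Lebesgue measure. Parts (a) and (c) of that lemma give
\begin{equation}\label{budget}
\E\Big[\sum_j\frac{u_j}{Z_z}1\{p_j\in I_z\}\Big]+\int_{I_z}g_z(\beta)\,d\beta\le|I_z|.
\end{equation}
We integrate over $z\in(0,\bar z)$ and bound the two terms from below.

Let $u_i^0$ be defined like $u_i$, with $(N,H,0)$ in place of $(N_z,H_z,\nu_z)$. Then $u_i^0\le T\Pr(S=i\mid\xi)$. Lemma \ref{lem:trunc}(d) and the Cauchy--Schwarz inequality give $\sum_iu_i^0=N'HN\ge G^2/T$. By Step 1,
\[
\E\Big[1_{\mathcal G\cap E_1}\sum_{i\text{ regular}}u_i^0/T\Big]\ge(1-o(1))\gamma(\mathcal G\cap E_1)-o(\alpha).
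\]
On $\{Y\le z\}$ we have $u_j=\sum_{i\le j}u_i^0e^{-(z-Y)}(z-Y)^{j-i}/(j-i)!$. On $\mathcal G\cap\{Y\le z\}$ we also have $Z_z=(1+o(1))T$. For regular $i$ and $j_1\le j<j_1+k$, Markov's inequality for the gamma law gives
\[
\int_Y^{\bar z}e^{-(z-Y)}\frac{(z-Y)^{j-i}}{(j-i)!}\,dz\ge1-\frac{j-i+1}{\bar z-Y}=1-O(1/\ell).
\]
By (\ref{window}), the first term of (\ref{budget}) therefore integrates to at least
\[
k\big[(1-o(1))\gamma(\mathcal G\cap E_1)-o(\alpha)\big].
\]

Suppose now that $\mathcal G\cap E_2$ is nonempty. On this set $T\le\chi^2_{1,1-\alpha}$, so $m=1$ for small $\alpha$. Hence $\delta_0=1-o(1)$ and $k=1$. By (\ref{local}), $p_1(T+z,G)\ge(1-o(1))\alpha e^{-\delta_0z}$ on this set. So Lemma \ref{lem:ref} applies to $\mathcal G\cap E_2\cap\{Y\le z\}$ for all $\beta$ in a subinterval of $I_z$ of length at least $(1-o(1))\alpha e^{-z}$. The second term of (\ref{budget}) thus integrates to at least
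\[
(1-o(1))\,\E\Big[1_{\mathcal G\cap E_2}\,e^Y\int_Y^{\bar z}e^{-z}dz\Big]=k(1-o(1))\gamma(\mathcal G\cap E_2).
\]
This bound is trivial if $\mathcal G\cap E_2$ is empty. Adding the two bounds and dividing by $k$ gives $\gamma(\mathcal G)\le(1+o(1))\alpha$. \qed

\subsection{Proof of the Auxiliary Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
(a) As $j$ increases, $U_j$ increases to $\infty$ and $L_j$ decreases. Also,
\[
w(s)=\exp\{-(s-1)(Z-G)-(s^2-1)G/2\}.
\]
This decreases in $Z-G$ and in $G$ for $s>1$, and increases in both for $s<1$.

(b) Assume $0<G<Z$, and let $\beta$ be the right-hand side. Write
\begin{gather*}
(1-\beta)U_j-\beta L_j=\int_0^\infty e^{-Gx^2/2}f(x)\,dx,\\
f(x)=(1-\beta)(1+x)^{j-1}e^{-xZ}-\beta(1-x)^{j-1}e^{xZ}1\{x<1\}.
\end{gather*}
With $v=e^{-Zx^2/2}$, the choice of $\beta$ gives $\int f\le0$ and $\int vf\le0$. The function $(j-1)\log\frac{1+x}{1-x}-2Zx$ is convex on $(0,1)$, so $\{f<0\}$ is a nondegenerate interval.

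Let $c_0+c_1v$ be the secant of the concave function $v^{G/Z}$ through the values of $v$ at the ends of this interval. Then $c_0,c_1\ge0$ and $(v^{G/Z}-c_0-c_1v)f\le0$. Integrating gives $(1-\beta)U_j\le\beta L_j$.

(c) By (b), it suffices to show $p_j(Z,0)\le p_j(Z,Z)$. For $j=1$, the difference $\Pr(\chi^2_1>Z)-e^{-Z}$ vanishes at $0$ and $\infty$. Its derivative $e^{-Z}(1-e^{Z/2}/\sqrt{2\pi Z})$ has the sign pattern $-,+,-$. So it has a unique positive zero $x^*$, and is negative before it and positive after it. This settles $j=1$.

Let $f_j$ be the $\chi^2_j$ density. Since $f_{j+2}$ decreases on $[j,\infty)$,
\[
\Pr(\chi^2_{j+2}>j+3)-\Pr(\chi^2_j>j+1)=2f_{j+2}(j+1)-\int_{j+1}^{j+3}f_{j+2}\ge0.
\]
Moreover, $\Pr(\chi^2_2>3)=0.223\ldots$ and $\Pr(\chi^2_3>4)=0.261\ldots$ both exceed $\alpha^*$. So $Z>j+1$ for all $j\ge2$.

In this range the claim is a special case of an inequality of Bock, Diaconis, Huffer, and Perlman (1987), and it has a short proof. Let $\Gamma=\chi^2_{2j}/2$. Then $\chi^2_j$ has the law of $(1+V)\Gamma$, where $V$ is symmetric on $(-1,1)$ and independent of $\Gamma$. The derivative of $\Pr((1+x)\Gamma>Z)+\Pr((1-x)\Gamma>Z)$ in $x\in(0,1)$ has the sign of
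\[
\frac{2Zx}{1-x^2}-(j+1)\log\frac{1+x}{1-x}\ge0.
\]
Hence $\Pr(\chi^2_j>Z)\ge\Pr(\Gamma>Z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
The vector $y_z$ is the proximal point at $X$ of the closed convex function $\rho_z\circ h$, so it is $1$-Lipschitz in $X$. The function $Z_z$ is convex with gradient $2By_z$. This gives (a).

Since $\rho_z$ is increasing and differentiable, the first-order condition shows that $y_z$ also maximizes $x'X-\|x\|^2/2-\kappa_zh(x)$. Thus $X-y_z$ is the projection of $X$ on $\kappa_zC$. This gives the first two claims of (b), and substitution gives the formulas for $Z_z$.

If $v_z\le z$, then $\kappa_z=1$ and so $y_z=y$. If $Y\le z$, then $y$ solves the penalized problem, because $\rho_z(v)\ge v$ with equality for $v\le z$. This gives (c).

For (d), choose $x$ such that $PBx$ is the projection of $y$ on the range of $PB$. Then $Hx=N$ and $x'Hx\le T$, which covers $\{v_z\le z\}$. Differentiating the last identity in (b) gives
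\begin{equation}\label{gradnu}
\nabla\nu_z=N_z-H_z\xi.
\end{equation}
So a.e.\ on $\{\nu_z=0\}$ we have $N_z=H_z\xi$ and $\xi'H_z\xi=Z_z$. This set contains $\{v_z>z\}$, and it is the whole space if $z=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We drop the subscript $z$ and set quantities with a negative index to zero. Let
\[
e_j=N'M_j(I-H)N\ge0,\qquad n_j=(Z-G)P_j-e_{j-1},\qquad O_j=(1-\beta)U_j-\beta L_j.
\]
From $\mathcal M(s)(I+(s-1)H)=\mathcal P(s)I$ we get $u_j+e_j=GP_j$. Also, $N'M_{j-1}N=u_j+e_{j-1}$. In an eigenbasis of $H$, Lemma \ref{lem:trunc}(d) gives $N_i=0$ when $\lambda_i=0$, and
\begin{equation}\label{npos}
e_{j-1}=\sum_i(1-\lambda_i)N_i^2P^{(i)}_{j-1}\le P_j\sum_{\lambda_i>0}(1-\lambda_i)N_i^2/\lambda_i\le(Z-G)P_j.
\end{equation}
Hence $n_j\ge0$. Integrating $(s^jw)'$ gives, for $j\ge1$,
\begin{equation}\label{rec}
(Z-G)U_{j+1}+GU_{j+2}=jU_j+1,\qquad(Z-G)L_{j+1}+GL_{j+2}=jL_j-1.
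\end{equation}
For $j=0$ the right-hand sides are $1$ and $w(0)-1$. (Statements involving $U_j$ are used only when $Z>0$.)

\smallskip\noindent\emph{Definition and pathwise properties.} Let $m$ be the number of $j\ge1$ with $p_j\le\beta$, that is, with $O_j\le0$. Put $R(\beta)=\beta w(0)P_0$ if $m=0$, and otherwise
\begin{equation}\label{R}
R(\beta)=\sum_{j\le m}P_j-O_{m+1}n_m-O_{m+2}e_m.
\end{equation}
By the case $j=0$ of (\ref{rec}), formula (\ref{R}) also holds for $m=0$ if $Z>0$.

Between consecutive $p_j$, $R$ is nondecreasing because $n_m,e_m\ge0$. At $\beta=p_j$ we have $0=O_j<O_{j+1}<O_{j+2}$, and (\ref{rec}) gives $(Z-G)O_{j+1}+GO_{j+2}=1$. So $O_{j+2}\ge1/Z$, and the jump of $R$ is
\[
P_j-O_{j+1}n_j-O_{j+2}e_j+O_{j+1}e_{j-1}=2O_{j+1}e_{j-1}+O_{j+2}u_j\ge u_j/Z.
\]
This proves monotonicity, nonnegativity, (a), and (c).

For $m\ge1$, (\ref{rec}) gives $O_{m+1}n_m+O_{m+2}e_m\le P_m(1+mO_m)\le P_m$, which proves (b).

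If $z=0$ and $\rk H\le m$, then $\sum_{j\le m}P_j=1$, and $P_m^{(i)}=0$ whenever $\lambda_i>0$. So $e_m=0$, and (\ref{npos}) holds with equality for $j=m$, so that $n_m=0$. This proves (d).

\smallskip\noindent\emph{The mean of $R$.} We use Piola's identity: if $F$ is Lipschitz and $V$ is Lipschitz with compact support, then
\[
\int\operatorname{tr}(\operatorname{adj}(DF)\,DV)\,d\xi=0.
\]
For smooth $F$ this is the statement that the cofactor matrix has divergence-free rows (Evans, 2010, Section 8.1.4). The Lipschitz case follows by mollification.

Take $F=\xi+(s-1)N$ and $V=\varphi\,e^{(s-1)\nu}e^{-\|\xi\|^2/2}N$, where the scalar function $\varphi$ is Lipschitz with compact support. Using (\ref{gradnu}), $\xi'N=Z-\nu$, and $\operatorname{tr}(\mathcal MH)=\mathcal P'-\nu\mathcal P$, we obtain
\[
\E[N'\mathcal M\nabla\varphi]=\E\big[\varphi\,\{Z\mathcal P-\mathcal P'-(s-1)N'\mathcal MN\}\big].
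\]
Comparing coefficients of $s^{j-1}$,
\begin{equation}\label{stein}
\E[N'M_{j-1}\nabla\varphi]=\E[\varphi D_j],\qquad D_j=ZP_{j-1}-jP_j+u_j+e_{j-1}-u_{j-1}-e_{j-2}.
\end{equation}

Let $(k_j)$ be either $((1-\beta)U_j)$ or $(\beta L_j)$, and let $c=1-\beta$ or $c=-\beta$ accordingly. Then
\[
\partial_Zk_j=k_j-k_{j+1},\qquad2\partial_Gk_j=-(k_j-2k_{j+1}+k_{j+2}),
\]
while $\nabla Z=2N$ and $\nabla G=2HN$. Therefore
\begin{align}
k_jD_j-N'M_{j-1}\nabla k_j&=k_jn_{j-1}-jk_jP_j+2k_{j+1}e_{j-1}+k_{j+2}u_j\notag\\
&=cP_j+(k_jn_{j-1}+k_{j+1}e_{j-1})-(k_{j+1}n_j+k_{j+2}e_j),\label{tele}
\end{align}
where the second equality uses (\ref{rec}).

Now let $k_j^*=\min\{(1-\beta)U_j,\beta L_j\}$. It equals the first entry for $j\le m$ and the second for $j>m$. It is locally Lipschitz in $\xi$, since it equals $\beta L_j$ near $Z=0$. Also $k_j^*\le2$, because $U_j\le1$ if $Z\ge j$ and $L_j\le2$ if $Z<j$. Summing (\ref{tele}) over $j\le m$ and over $j>m$ gives, a.e.,
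\[
\sum_{j\ge1}\big(k_j^*D_j-N'M_{j-1}\nabla k_j^*\big)=R(\beta)-\beta.
\]
On a compact set, $m$ is bounded and the $k_j^*$ have uniformly bounded gradients, so the series converges boundedly there.

Apply (\ref{stein}) to $\varphi k_j^*$ and sum over $j$. Since $M_j\succeq0$ and $\sum_jM_j=I$,
\[
\big|\E[\varphi\,(R(\beta)-\beta)]\big|=\Big|\E\Big[\sum_jk_j^*N'M_{j-1}\nabla\varphi\Big]\Big|\le2\,\E\big[\|N\|\,\|\nabla\varphi\|\big].
\]
Let $0\le\varphi\uparrow1$ with $\sup\|\nabla\varphi\|\to0$. Monotone convergence gives $\E R(\beta)=\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ref}]
On $E$ we have $r=1$ and $y=ta_i$ for some $i$, with $t=a_i'X-b_i$ and $Y=tb_i$. Also, $\alpha/2\le\bP(t)<\alpha\Phi(\hat\tau)$. Define $s=s(t)$ by $\bP(s)=\bP(t)/\alpha$, so that $-\hat\tau<s\le0$. Put
\[
c=t-s\ge t,\qquad x=X-ca_i,\qquad\Psi(\xi)=\xi-cBa_i.
\]
The function $f(\cdot)=\max_j(a_j'\cdot-\,b_j)$ is convex and $1$-Lipschitz. The inequality $-s<\hat\tau$ implies that $f(x)=s$ and that $f$ is differentiable at $x$ with gradient $a_i$.

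We show that $\Psi$ is injective on $E$, expands $\gamma$ by a factor of at least $e^Y/\alpha$, and maps $E$ into $\Lambda_z\{p_1>\beta\}$. The lemma then follows by a change of variables.

\smallskip\noindent\emph{Injectivity.} Suppose $\Psi(\xi)=\Psi(\tilde\xi)$, and mark the quantities at $\tilde\xi$ with a tilde. With $e=ca_i-\tilde ca_{\tilde\imath}$, we have $\tilde X-X=-B^2e$ and $\tilde x-x=Qe$. Hence, by convexity of $f$,
\begin{align*}
0\ge(\tilde x-x)'(\tilde X-X)&\ge\|\tilde x-x\|^2+(\tilde c-c)(\tilde s-s)\\
&=\big[\|\tilde x-x\|^2-(\tilde s-s)^2\big]+(\tilde t-t)(\tilde s-s).
\end{align*}
Both final terms are nonnegative, and $s(t)$ is strictly increasing. So $t=\tilde t$ and $x=\tilde x$. Then $a_i=a_{\tilde\imath}$, and $\xi=\tilde\xi$.

\smallskip\noindent\emph{Expansion.} Let $\theta=\|Ba_i\|^2\in[0,1]$. The Jacobian of $\Psi$ times the ratio of Gaussian densities is
\[
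e^{cb_i}\,(1-\theta+\theta s'(t))\,e^{ct-c^2\theta/2}.
\]
The first factor is at least $e^Y$. The rest is log-concave in $\theta$, and equals $1/\alpha$ at $\theta=1$ and $e^{ct}$ at $\theta=0$. So it suffices to show $ct\ge\lambda:=\log(1/\alpha)$. This amounts to
\[
\Delta(t):=\bP(t)/\alpha-\bP(t-\lambda/t)\ge0\qquad\text{for }0<t\le t_1:=\bP^{-1}(\alpha/2).
\]
With $v=\lambda/t^2$, the derivative $\Delta'(t)$ has the sign of $\log(1+v)-\lambda v/2$, which is strictly concave in $v$ and zero at $v=0$. So $\Delta$ first decreases and then possibly increases. Since $\Delta(\infty)=0$, it is negative wherever it increases. Lemma \ref{lem:tail}(c), with $j=1$ and $G=0$, gives $t_1^2\ge\lambda$, that is, $\Delta(t_1)\ge0$. Hence $\Delta\ge0$ on $(0,t_1]$.

\smallskip\noindent\emph{Range.} Now let $\tilde\xi=\Lambda_z^{-1}(\Psi(\xi))$. Let $\tilde y,\tilde v,\tilde\kappa,\tilde Z,\tilde G$ be the values of $y_z,v_z,\kappa_z,Z_z,G_z$ at $\tilde\xi$, and let $\tilde q=\tilde y'Q\tilde y$. Put $\eta=-s/t\ge0$. If $\eta G=0$, then $\tilde\xi=\xi$ and there is nothing to prove. Otherwise, multiplying $\Lambda_z(\tilde\xi)=\Psi(\xi)$ by $B$ gives
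\begin{equation}\label{foot}
B\tilde\xi-\tilde y=x+Q((1+\eta)y-\tilde y).
\end{equation}
We have $y'x=Y-\eta T$. The ball of radius $\eta t$ around $x$ lies in $C$, so $\tilde y'x\le\tilde v-\eta t\|\tilde y\|$. Take inner products of (\ref{foot}) with $y$ and with $\tilde y$, and use Lemma \ref{lem:trunc}(b):
\[
q-y'Q\tilde y\le\eta G+(\tilde\kappa-1)Y,\qquad(\tilde\kappa-1)\tilde v+\tilde q+\eta t\|\tilde y\|\le(1+\eta)y'Q\tilde y.
\]
By the Cauchy--Schwarz inequality, $y'Q\tilde y\le\sqrt{q\tilde q}$ and $t\|\tilde y\|\ge\sqrt{q\tilde q}+\sqrt{G\tilde G}$. Therefore
\[
(\tilde\kappa-1)\tilde v+\eta\sqrt{G\tilde G}\le\sqrt{q\tilde q}-\tilde q\le\frac{q-\tilde q}2\le q-\sqrt{q\tilde q}\le\eta G+(\tilde\kappa-1)Y.
\]
If $\tilde\kappa>1$, then $\tilde v=\tilde\kappa z>Y$. So the outer terms give $\tilde G\le G$. The same chain gives
\[
\tilde Z-\tilde G=\tilde q+\tilde\kappa^2z\le\tilde q+z+2(\tilde\kappa-1)\tilde v\le q+z.
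\]
By Lemma \ref{lem:tail}(a), $p_1(\tilde Z,\tilde G)\ge p_1(T+z,G)>\beta$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Abadie, A., S. Athey, G. Imbens, and J. Wooldridge (2020). Sampling-based versus design-based uncertainty in regression analysis. \emph{Econometrica} 88, 265--296.
\item Al Mohamad, D., E. van Zwet, E. Cator, and J. Goeman (2020). Adaptive critical value for constrained likelihood ratio testing. \emph{Biometrika} 107, 677--688.
\item Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proceedings of the American Mathematical Society} 6, 170--176.
\item Andrews, D. W. K., and P. J. Barwick (2012). Inference for parameters defined by moment inequalities: A recommended moment selection procedure. \emph{Econometrica} 80, 2805--2826.
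\item Bock, M. E., P. Diaconis, F. Huffer, and M. Perlman (1987). Inequalities for linear combinations of gamma random variables. \emph{Canadian Journal of Statistics} 15, 387--395.
\item Cox, G., and X. Shi (2023). Simple adaptive size-exact testing for full-vector and subvector inference in moment inequality models. \emph{Review of Economic Studies} 90, 201--228. arXiv:1907.06317.
\item Cox, G., X. Shi, and Y. Shimizu (2025). Testing inequalities linear in nuisance parameters. arXiv:2510.27633.
\item Evans, L. C. (2010). \emph{Partial Differential Equations}, 2nd ed. American Mathematical Society.
\item Fogarty, C. B. (2026). Gaussian comparison above the median. arXiv:2607.06874.
\item McCoy, M., and J. Tropp (2014). From Steiner formulas for cones to concentration of intrinsic volumes. \emph{Discrete \& Computational Geometry} 51, 926--963.
\item Meyer, M., and M. Woodroofe (2000). On the degrees of freedom in shape-restricted regression. \emph{Annals of Statistics} 28, 1083--1104.
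\item Reilly, R. C. (1973). On the Hessian of a function and the curvatures of its graph. \emph{Michigan Mathematical Journal} 20, 373--383.
\item Sz\'ekely, G., and N. Bakirov (2003). Extremal probabilities for Gaussian quadratic forms. \emph{Probability Theory and Related Fields} 126, 184--202.
\end{list}

\end{document}
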